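\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Divergence-free vector field theories in cosmology:\\ stability at all wavelengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cosmic Defect (CD) theory is placed, without approximation, in the class of theories of a divergence-free timelike vector with an arbitrary first-derivative Lagrangian and a coupling of its norm to the curvature. For the non-degenerate theories of this class we find necessary and sufficient conditions for a flat expanding universe, containing any number of fluids, to be linearly stable at every wavelength. One of the conditions escapes the usual ghost and gradient tests, and its violation generically makes perturbations diverge in a finite time. In the CD universe this happens at every wavelength, and the light bending parameter is $1/2$. We then determine which expansion histories are allowed if the Newtonian limit is that of General Relativity, and give a stable accelerating theory with one new dimensionless parameter and no potential.
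\end{abstract}

\section{Introduction}

A timelike vector field is one of the simplest additions to gravity that respect the symmetry of the universe. In the Einstein \AE ther theory \cite{JM} and in its non-quadratic extension \cite{ZFS} the vector has unit norm. In more general Vector \AE ther Theories (VET) the norm is free \cite{Grip}. The Cosmic Defect (CD) theory \cite{TC} requires instead that the divergence vanish. The norm then decays as the inverse of the volume, and can trigger an accelerated phase without any potential.

Tartaglia and Radicella \cite{TR} compared these approaches. They found that the CD action, truncated at fourth order in the field, is a special VET, and argued that it accelerates and has a correct Newtonian limit. They did not examine stability, and their comparison leaves open which divergence-free theories are admissible.

Later progress came from hydrodynamics, where a divergence-free vector is a conserved current. With no derivatives in the Lagrangian one has a perfect fluid, which is free of ghosts only if it obeys the null energy condition \cite{DGNR}. The terms quadratic in derivatives were listed in \cite{BBR}. Ballesteros \cite{Ball} applied them to cosmological perturbations, as small corrections to the fluid. Bettoni and Liberati \cite{BL} derived the perturbation equations and the Newtonian limit of a fluid coupled to curvature. Aoki, Gorji, Mukohyama and Takahashi \cite{AGMT} studied the modes of gravitating continua in a derivative expansion, and identified the ghost carried by the squared acceleration. These are the works closest to ours. When derivative terms drive the expansion, however, they cannot be treated as small, and neither can their mixing with gravity and matter. To our knowledge no stability criterion covering this situation has been given.

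We shall obtain three things:

- an exact criterion, for arbitrary first-derivative Lagrangians;

- a proof that the CD theory violates it, and fails in the weak field limit too;

- theories of the same kind which accelerate and satisfy it.

The theories are defined in Sec.~\ref{class}, and the CD case in Sec.~\ref{cd}. Sec.~\ref{stab} contains the main result. The Newtonian limit is derived in Sec.~\ref{newton} and the accelerated expansion is discussed in Sec.~\ref{acc}. In Sec.~\ref{corr} the correspondence of \cite{TR} is made exact, and Sec.~\ref{conc} concludes.

\section{Divergence-free vector theories}
\label{class}

We use the signature $-+++$ and $c=1$. Write the vector as $\gamma^\mu=\chi u^\mu$, with $u^\mu u_\mu=-1$ and $\chi>0$, and put
\[
s=-\tfrac13\ln\chi,\qquad \eta=u^\mu\nabla_\mu s .
\]
The action is
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\tfrac12F(s)R+L(\gamma,\nabla\gamma)+\gamma^\mu\nabla_\mu\lambda\right]+S_m ,
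\label{action}
\end{equation}
where $L$ is any smooth parity-even scalar. All fields are varied. The multiplier $\lambda$ imposes $\nabla_\mu\gamma^\mu=0$, that is $\nabla_\mu u^\mu=3\eta$. A term $R_{\mu\nu}\gamma^\mu\gamma^\nu$ times a function of $\chi$ is included, since the Ricci identity and an integration by parts reduce it to first derivatives.

Matter consists of one or more irrotational barotropic fluids, coupled only to the metric. They have enthalpy densities $h_I=\rho_I+P_I>0$, and each squared sound speed $c_I^2$ is positive or identically zero. The totals are $\rho$, $P$ and $h$.

The tensor $\nabla_\mu\gamma_\nu$ splits into $\eta$, the expansion $\nabla_\mu u^\mu$, the shear $\Sigma_{\mu\nu}$, the twist $\omega_{\mu\nu}$, the acceleration $\mathsf a_\mu$, and the gradient $D_\mu s$ orthogonal to $u$. A shift of $\lambda$ removes any term proportional to $\nabla_\mu\gamma^\mu$, so in $L$ we may replace the expansion by $3\eta$. The last four quantities vanish in a Robertson Walker universe. Rotation and reflection invariance give, to second order in them,
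\begin{equation}
L=f+\tfrac12(T-F)\Sigma^2+C\omega^2+A\,\mathsf a^2+(2m-F')\,\mathsf a\cdot Ds-b\,(Ds)^2 .
\label{expansion}
\end{equation}
Here $f,T,C,A,m,b$ are arbitrary functions of $(s,\eta)$, squares denote full contractions, and a prime is $d/ds$. The omitted terms affect neither the background nor its linear perturbations.

Consider a spatially flat universe with scale factor $a$ and $H=\dot a/a>0$. The constraint gives $\chi=(Q/a)^3$, with $Q$ an integration constant, and $\eta=H$. Varying the lapse we find the Friedmann equation
\begin{equation}
\rho=\mathcal L-H\mathcal L_\eta,\qquad \mathcal L\equiv f-3(F+F')\eta^2 .
\label{fried}
\end{equation}
Varying $s$ we find
\begin{equation}
3\chi\dot\lambda=3F'(\dot H+2H^2)+f_s-a^{-3}(a^3f_\eta)^{\displaystyle\cdot},
\label{lam}
\end{equation}
which only determines $\lambda$. The remaining equation follows from the Bianchi identity.

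We define $Z=-\mathcal L_{\eta\eta}/6$, so that $\partial\rho/\partial H=6ZH$ at fixed $s$, and assume $Z\ne0$. In General Relativity (GR) $Z=F=1/8\pi G$. The physically relevant sign is therefore $Z>0$, for which more matter means faster expansion, but the criterion will cover both signs. It will involve the background quantities
\begin{align}
K&=(F+m)^2-\frac{ZF^2}{T}, & B&=b+\frac{m(2F'-m)}{F},\nonumber\\
J&=1+\frac{(F'-m)^2}{FB}, & \tilde C&=C+\frac{F(T-F)}{2T},
\label{defs}
\end{align}
and
\begin{equation}
E=2H\dot F-2F\dot H-2(mH)^{\displaystyle\cdot}-2(m+b)H^2-h .
\label{E}
\end{equation}
We also use the abbreviations
\[
M=3ZH^2,\qquad \Theta=(F+m)H,\qquad \Gamma=\tfrac12(E+h).
\]
Expanding both sides, with $\dot F=HF'$, one verifies the identity
\begin{equation}
\Gamma+H^2B=\Big(H+\frac{2\dot F}{F}\Big)\Theta-\dot\Theta-\frac{\Theta^2}{F}.
\label{identity}
\end{equation}
Its right hand side is the combination that governs gradient stability in Horndeski theories \cite{Kob}.

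\section{The Cosmic Defect theory}
\label{cd}

The CD theory has $F=F_0e^{-X}$, where $X=\chi^2=e^{-6s}$, and no derivative terms in $L$. We allow $L=-\mathcal W\chi$ with a constant $\mathcal W\ge0$, which reproduces the additive constant in the expansion law of \cite{TR}. Then
\[
T=F,\quad A=C=b=0,\quad m=\tfrac12F',\quad F'=6XF,\quad Z=F+F',
\]
and (\ref{fried}) becomes
\begin{equation}
3F_0e^{-X}(1+6X)H^2=\rho+\mathcal W\chi .
\label{cdfried}
\end{equation}
This is the law found in \cite{TR}. There the divergence condition is imposed from outside the action; (\ref{action}) is the variational version of that prescription. For dust, $\ddot a>0$ when $36X^2-24X+1<0$, so the acceleration begins when $X$ has fallen to about $0.62$.

Differentiating (\ref{cdfried}) gives $h+\mathcal W\chi=-(F'+F'')H^2-2(F+F')\dot H$. Substitution in (\ref{defs}) and (\ref{E}) yields
\begin{equation}
K=\frac{F'^2}{4},\qquad B=\frac{3F'^2}{4F},\qquad E=F'(2H^2+\dot H)+\mathcal W\chi .
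\label{cdvalues}
\end{equation}

\section{The stability of the expansion}
\label{stab}

We work on a compact interval of time on which $A$ vanishes either identically or nowhere. The comoving wavenumber is $k$, and $p=k/a$. We call the background \emph{stable} if two requirements hold at all times.

\begin{itemize}
\item[(i)] The short wavelength part of the action describes, besides the modes of the fluids, only waves with positive energy and finite positive squared speed.
\item[(ii)] For every $k>0$ the constraints determine the non-dynamical variables uniquely.
\end{itemize}

The first is the usual absence of ghosts and gradient instabilities. The need for the second will be shown in Sec.~\ref{dyn}. We make no claim about degenerate theories, whose short wavelength kinetic or gradient matrix is singular.

Since the background solves the field equations, second order changes in the parametrization of the fields do not alter the quadratic action. We shall use this freedom repeatedly.

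\subsection{Tensor and vector modes}

For a transverse traceless perturbation $t_{ij}$ of the metric,
\begin{equation}
L_{\rm ten}=\tfrac18a^3\left(T\dot t_{ij}^{\,2}-Fp^2t_{ij}^2\right).
\label{tensor}
\end{equation}
Thus (i) requires $T>0$ and $F>0$, which we assume from now on.

For vector modes we leave the lapse, the spatial metric, $s$ and $\lambda$ unperturbed. The variables are a transverse shift $N^i$ and a transverse $u_i=v_i$. With $\epsilon=v^2/2a^2$ one has $u^0=1+\epsilon$, and to second order
\begin{gather*}
\eta=H(1+\epsilon),\qquad (Ds)^2=2H^2\epsilon,\qquad \mathsf a\cdot Ds=H(\dot\epsilon+2H\epsilon),\\
\mathsf a^2=\frac{\dot v^2}{a^2},\qquad \omega^2=\frac{p^2v^2}{2a^2},\qquad \Sigma^2=\frac{k^2}{2}\Big(\frac{v_i}{a^2}-N^i\Big)^2 .
\end{gather*}
The curvature term contributes $a^3Fk^2(N^i)^2/4$. After an integration by parts, the terms in $\lambda$, $f$, $(Ds)^2$ and $\mathsf a\cdot Ds$ give $a^3\epsilon$ times
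\begin{equation}
\chi\dot\lambda+Hf_\eta-2bH^2-(2m-F')H^2-\left[(2m-F')H\right]^{\displaystyle\cdot}.
\label{inertia}
\end{equation}
The time derivative of (\ref{fried}) is $\mathcal L_s-(\mathcal L_\eta)^{\displaystyle\cdot}=-3h$. With (\ref{lam}) this implies
\[
\chi\dot\lambda+Hf_\eta=H\dot F-\ddot F-2F\dot H-h ,
\]
so (\ref{inertia}) equals $E$. Eliminating the shift, we obtain
\begin{equation}
L_{\rm vec}=a\left[A\dot v^2+\tfrac12(E+\tilde Cp^2)v^2\right].
\label{vector}
\end{equation}

\subsection{Scalar modes}

Let $q_{ij}$ be the spatial metric. We fix the gauge completely by requiring that $u_i=0$ and that $\chi\sqrt q$ be unperturbed. The perturbation of $\lambda$ then appears only in $-\chi\sqrt q\,N^i\partial_i\delta\lambda$. Its equation sets the scalar shift to zero, and the shift equation determines $\delta\lambda$. Both may be dropped.

We now use the identity
\[
R={}^{(3)}\!R+\Sigma^2-6\eta^2+2\nabla_\mu(3\eta u^\mu-\mathsf a^\mu)
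\]
and the canonical form of the fluid action \cite{Brown}. To the order needed, the Lagrangian is
\begin{align}
&N\sqrt q\left[\mathcal L(s,\dot s/N)+\tfrac12T\Sigma^2+\tfrac12F\,{}^{(3)}\!R+A\mathsf a^2+2m\,\mathsf a\cdot Ds-b(Ds)^2\right]\nonumber\\
&\qquad+\sum_I\Big\{\sqrt q\,n_I\dot\varphi_I-N\sqrt q\Big[\rho_I(n_I)+\frac{n_I^2}{2h_I}(D\varphi_I)^2\Big]\Big\}.
\label{adm}
\end{align}
Here $\mathsf a_i=\partial_i\ln N$, $n_I$ is the number density measured by $u$, and $\varphi_I$ is the velocity potential. On the background $\dot\varphi_I=h_I/n_I$.

Let $\delta_I$ be the fractional perturbation of $\sqrt q\,n_I$. Define a local time $\hat t=t+\tau$ by requiring that $s$ equal its background value at $\hat t$, and write $N=(1+\beta)\partial_t\hat t$. To first order,
\[
N=1+\alpha,\qquad \delta s=\sigma,\qquad q_{ij}=a^2\left[(1+2\zeta)\delta_{ij}-6y\,k_ik_j/k^2\right],
\]
with
\begin{equation}
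\alpha=\beta+\dot\tau,\qquad \sigma=H\tau,\qquad \zeta=y+\sigma .
\label{variables}
\end{equation}
The last relation is the gauge condition on $\chi\sqrt q$.

In these variables $\dot s/N=H(\hat t)/(1+\beta)$. By (\ref{fried}), the terms $\mathcal L$ and $\rho_I$ of (\ref{adm}) give
\[
a^3\Big[\mathcal L-\rho-M\beta^2-\sum_Ih_I\big(\delta_I+\beta\delta_I+\tfrac12c_I^2\delta_I^2\big)\Big]d\hat t ,
\]
where the background is evaluated at $\hat t$. The part $a^3(\mathcal L-\rho)\,d\hat t$ is a total derivative. Put $\delta\varphi_I=\dot\varphi_I\vartheta_I$. The term linear in $\delta_I$ combines with the terms containing $\varphi_I$, after an integration by parts, into
\[
a^3h_I\left[(\tau-\vartheta_I)\dot\delta_I-\tfrac12p^2\vartheta_I^2\right],
\]
from which $\vartheta_I=-\dot\delta_I/p^2$. Finally $\Sigma^2=6\dot y^2$, and $\sqrt q\,{}^{(3)}\!R$ is $4a^3p^2\zeta$ at first order and $2a^3p^2\zeta^2$, up to a divergence, at second order. The complete quadratic Lagrangian is therefore
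\begin{equation}
\frac{L_{\rm sc}}{a^3}=3T\dot y^2-M\beta^2+p^2\mathcal G+\sum_Ih_I\Big[\frac{\dot\delta_I^2}{2p^2}-\frac{c_I^2\delta_I^2}{2}+\tau\dot\delta_I-\beta\delta_I\Big],
\label{scalar}
\end{equation}
where, with $\psi=\zeta+m\sigma/F$,
\begin{align}
\mathcal G&=F\zeta^2+2F\alpha\zeta+2F'\sigma\zeta+A\alpha^2+2m\alpha\sigma-b\sigma^2\nonumber\\
&=A\alpha^2+2F\alpha\psi+F\psi^2+2(F'-m)\psi\sigma-B\sigma^2 .
\label{G}
\end{align}

\subsection{The criterion}

We begin with (i). Write $\delta_I=k\xi_I$ and count time derivatives as being of order $k$. The mixing with the fluids is $\tau\dot\delta_I-\beta\delta_I=(\tau\delta_I)^{\displaystyle\cdot}-\alpha\delta_I$, which is only of order $k$ after an integration by parts. At order $k^2$ the fluids thus decouple, and what remains is
\begin{equation}
3T(\dot\zeta-\dot\sigma)^2-3Z\dot\sigma^2+p^2\mathcal G .
\label{principal}
\end{equation}

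If $A\ne0$, then $\alpha=-F\psi/A$ and two scalars propagate. Their kinetic energy is positive exactly when $Z<0$. Their gradient energy is $p^2$ times
\[
F\Big(\frac FA-J\Big)\psi^2+B\Big(\sigma-\frac{F'-m}{B}\psi\Big)^2 ,
\]
which is positive exactly when $B>0$ and $0<A<F/J$. Eq.~(\ref{vector}) then requires $\tilde C<0$. The only remaining auxiliary variable in (\ref{scalar}) is $\beta$. Its coefficient $Ap^2-M$ is positive, so (ii) holds too.\footnote{As a check, take the Einstein \AE ther values $F=1$, $T=1-c_\sigma$, $Z=1+c_\theta/2$, $A=c_a/2$, $C=-c_\omega/2$, $m=b=0$. This case is degenerate, since $\sigma$ has no gradient energy. The non-zero squared speeds given by (\ref{tensor}), (\ref{vector}) and (\ref{principal}) are $1/T$, $-\tilde C/2A$ and $(1-A)(Z-T)/3ATZ$, in agreement with \cite{JMwaves}.}

If $A=0$, the lapse imposes $\psi=0$, and (\ref{principal}) reduces to $3TK\dot\sigma^2/F^2-Bp^2\sigma^2$. One scalar propagates, with
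\begin{equation}
c_s^2=\frac{F^2B}{3TK},
\label{speed}
\end{equation}
and (i) means $K>0$ and $B>0$.

To examine (ii) for $A=0$ we return to the full Lagrangian. Insert (\ref{variables}) in $a^3p^2\mathcal G$ and integrate the terms in $\dot\tau$ by parts. The terms in $\tau y$ cancel, and we find
\begin{align}
\frac{L_{\rm sc}}{a^3}={}&\mathcal K_0+p^2Fy^2-\tfrac12\sum_Ih_Ic_I^2\delta_I^2\nonumber\\
&+p^2\Gamma\tau^2+2p^2\Theta\tau\beta-M\beta^2+j\tau+l\beta ,
\label{aux}
\end{align}
where
\begin{gather*}
\mathcal K_0=3T\dot y^2+\sum_I\frac{h_I\dot\delta_I^2}{2p^2},\\
j=\sum_Ih_I\dot\delta_I-2p^2F\dot y,\qquad l=2p^2Fy-\sum_Ih_I\delta_I .
\end{gather*}
The variables $\tau$ and $\beta$ are non-dynamical. The momenta of $y$ and $\delta_I$ are $a^3(6T\dot y-2p^2F\tau)$ and $a^3h_I(\dot\delta_I/p^2+\tau)$. Hence the part of the Hamiltonian quadratic in $(\tau,\beta)$ is $a^3$ times
\[
\Big(\frac{p^4F^2}{3T}-\frac{p^2E}{2}\Big)\tau^2-2p^2\Theta\tau\beta+M\beta^2 .
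\]
The determinant of this form is $-p^2H^2\Delta$, with
\begin{equation}
\Delta=Kp^2+\tfrac32ZE .
\label{Delta}
\end{equation}
As in the cuscuton theory \cite{cusc}, part of the field is fixed by an elliptic equation. Requirement (ii) says that neither $\Delta$ nor the coefficient $E+\tilde Cp^2$ in (\ref{vector}) vanishes for any $p>0$. We have proved the following criterion.

\medskip
\noindent\emph{A background of the theory (\ref{action}) is stable if and only if, at all times, $F$, $T$ and $B$ are positive and one of the following holds:}
\begin{align}
&A=0,\quad K>0,\quad ZE\ge0,\quad \tilde CE\ge0,\quad (E,\tilde C)\ne(0,0);
\label{first}\\
&Z<0,\quad 0<A<F/J,\quad \tilde C<0 .
\label{second}
\end{align}
For $Z>0$ only (\ref{first}) is possible, and it requires $E\ge0$.

\subsection{Bounded and singular evolution}
\label{dyn}

Suppose that $A=0$ and that $Z,F,T,K,B$ are positive, so that all the short wavelength tests are passed. In particular $\Theta\neq0$. We now show what the sign of $E$ does to the solutions.

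Eliminating $\tau$ and $\beta$ replaces the second line of (\ref{aux}) by
\begin{equation}
\frac{p^2\Gamma l^2-2p^2\Theta jl-Mj^2}{4p^2\mathcal D},
\label{reduced}
\end{equation}
where
\[
\mathcal D=p^2\Theta^2+M\Gamma=H^2\Delta+M\Big(\frac{p^2F^2}{3T}+\frac h2\Big).
\]
Note that $\mathcal D>0$ whenever $\Delta\ge0$. The kinetic form is $\mathcal K_0-Mj^2/4p^2\mathcal D$. By the Cauchy--Schwarz inequality the maximum of $j^2/\mathcal K_0$ is $4p^4F^2/3T+2p^2h$. Relative to $\mathcal K_0$, the kinetic form therefore has the eigenvalue
\begin{equation}
\frac{H^2\Delta}{\mathcal D}\qquad\text{along}\qquad(\dot y,\dot\delta_I)\propto\Big(-\frac F{3T},1,\dots,1\Big),
\label{eigen}
\end{equation}
and all its other eigenvalues equal $1$.

Assume first that $E>0$, and measure perturbations by
\[
\mathcal N_k=\dot y^2+(1+k^2)y^2+\sum_I\left[\dot\xi_I^2+(1+c_I^2k^2)\xi_I^2\right].
\]
In the variables $(y,\xi_I)$ both $j$ and $l$ contain a factor $k$, so the reduced Lagrangian is smooth down to $k=0$. By (\ref{eigen}) its kinetic matrix is positive definite, also at $k=0$. The evolution is then uniformly bounded on any range $0<k\le k_0$.

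For large $k$ we use
\[
Y=y-\sum_Ir_I\delta_I,\qquad U=\dot Y+\sum_I\dot r_I\delta_I,\qquad r_I=\frac{h_I}{2p^2F}.
\]
Then $l=2p^2FY$ and $j=-2p^2FU$, and (\ref{reduced}) becomes
\[
\frac{p^2F^2}{\mathcal D}\left(p^2\Gamma Y^2+2p^2\Theta YU-MU^2\right).
\]
Expand $p^2/\mathcal D=\Theta^{-2}+O(k^{-2})$, integrate $Y\dot Y$ by parts and apply (\ref{identity}). The result is
\begin{align*}
\frac{L_{\rm sc}}{a^3}={}&\frac{H^2}{\Theta^2}\left(3TK\dot Y^2-F^2Bp^2Y^2\right)\\
&+\sum_I\frac{a^2h_I}{2}\left(\dot\xi_I^2-c_I^2p^2\xi_I^2\right)+\mathcal R .
\end{align*}
In the remainder $\mathcal R$, terms containing a velocity have coefficients $O(k^{-1})$, the terms $Y\xi_I$ have coefficients $O(k)$, and all others are $O(1)$. The time derivatives of the coefficients obey the same bounds.

Let $\mathcal E$ be the canonical energy plus $\kappa(Y^2+\sum\xi_I^2)$. The terms $kY\xi_I$ are dominated by $k^2Y^2$ and $\kappa\xi_I^2$ if $\kappa$ is a large constant. Thus $\mathcal E$ is equivalent to $\mathcal N_k$, uniformly for $k\ge k_0$ with $k_0$ large. On solutions the derivative of the canonical energy is minus the explicit time derivative of $L_{\rm sc}$, so $|\dot{\mathcal E}|\le{\rm const}\cdot\mathcal E$. Gronwall's inequality gives the following.

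\medskip
\noindent\emph{If $E>0$ throughout the interval, then $\mathcal N_k(t)\le C_0\,\mathcal N_k(t_0)$, with one constant $C_0$ for all $k>0$.}
\medskip

Assume now that $E<0$. Then $\Delta$ vanishes at the wavenumber
\begin{equation}
k_*^2(t)=-\frac{3a^2ZE}{2K}.
\label{kstar}
\end{equation}
Take $k=k_*(t_*)$ at a time when $\dot k_*\ne0$, and put $\theta=t-t_*$. Near $t_*$ the reduced Lagrangian for $x=(y,\delta_I)$ has the form
\[
\tfrac12\dot x^T\mathsf K\dot x+\dot x^T\mathsf Gx-\tfrac12x^T\mathsf Ux
\]
with smooth matrices, because $\mathcal D>0$. By (\ref{eigen}), $\det\mathsf K$ has a simple zero. Hence $\mathsf K^{-1}=c_0\,\mathbf e\mathbf e^T/\theta+O(1)$, where $c_0\ne0$ and $\mathbf e$ is the vector in (\ref{eigen}) at $t_*$. With $\pi=\mathsf K\dot x+\mathsf Gx$ and $z=(x,\pi)$, Hamilton's equations read
\[
\dot z=\Big(\frac{\mathsf R}{\theta}+\mathsf S(t)\Big)z ,
\]
where $\mathsf S$ is bounded and
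\[
\mathsf Rz=c_0\,\ell(z)\,(\mathbf e,\mathsf G_*^T\mathbf e),\qquad \ell(z)=\mathbf e^T(\pi-\mathsf G_*x),\qquad \mathsf G_*=\mathsf G(t_*).
\]
Since $\mathbf e^T(\mathsf G_*^T-\mathsf G_*)\mathbf e=0$, we have $\ell\circ\mathsf R=0$ and $\mathsf R^2=0$.

Substitute $z=(1+\mathsf R\ln|\theta|)\hat z$. The equation for $\hat z$ has coefficients $O(\ln^2|\theta|)$, which are integrable. So $\hat z$ has a limit $\hat z_*$ as $t$ increases to $t_*$, and this limit is an invertible linear function of the initial data. It follows that $\theta\dot x\to c_0\,\ell(\hat z_*)\,\mathbf e$. The $y$ component of $\mathbf e$ is not zero, and $\Sigma^2=6\dot y^2$. We conclude:

\medskip
\noindent\emph{For all initial data outside a hyperplane, the shear of the vector field in the mode $k_*(t_*)$ diverges as $1/(t-t_*)$.}
\medskip

The shear vanishes on the background and is therefore gauge invariant. No change of coordinates can remove this singularity.

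\subsection{In the CD theory}

By (\ref{cdvalues}) the CD theory has $K>0$, $B>0$ and $c_s=1$, so it satisfies (i). Let matter be dust. Then $\rho_t=\rho+\mathcal W\chi$ scales as $a^{-3}$, and $r=\mathcal W\chi/\rho_t$ is a non-negative constant. From (\ref{cdfried}),
\[
2H^2+\dot H=\frac{H^2}{2}\Big(1-\frac{Z'}{Z}\Big),\qquad \frac{Z'}{Z}=6X-\frac{36X}{1+6X}.
\]
Eq.~(\ref{kstar}) becomes
\begin{equation}
k_*^2=\frac{a^2\rho_t\,e^X}{F_0}\left[1-\frac1{6X}-\frac6{1+6X}-r\,\frac{1+6X}{6X^2}\right].
\end{equation}
The bracket has positive derivative in $X$ and runs from $-\infty$ to $1$. It vanishes at some $X_c\ge(3+\sqrt{10})/6\simeq1.03$. The prefactor is proportional to $X^{1/6}e^X$. As the universe expands from $X=\infty$ to $X_c$, the wavenumber $k_*$ therefore falls from infinity to zero, with $\dot k_*\neq0$.

\emph{In the CD dust universe every scalar Fourier mode meets the singularity of Sec.~\ref{dyn} exactly once, and does so before the acceleration begins.}

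\section{The Newtonian limit}
\label{newton}

\subsection{In the general theory}

Consider a dust overdensity $\delta\rho$ which varies slowly, on a scale far inside the Hubble radius and the sound horizon. Only $p^2\mathcal G-\alpha\,\delta\rho$ is then relevant for the fields in (\ref{scalar}). The passage to the Newtonian gauge requires a time shift of size $3\dot y/p^2$, which is negligible here, so $\alpha$ and $-\zeta$ are the two Newtonian potentials. Varying $\sigma$, $\psi$ and $\alpha$ gives in turn
\begin{equation}
\sigma=\frac{F'-m}{B}\psi,\qquad \alpha=-J\psi,\qquad 2p^2(F-AJ)\psi=\delta\rho .
\label{static}
\end{equation}
This is the Poisson equation $p^2\alpha=-4\pi G_N\delta\rho$. The coupling and the light bending parameter $\gamma_{\rm PPN}=-\zeta/\alpha$ are
\begin{equation}
8\pi G_N=\frac{J}{F-AJ},\qquad \gamma_{\rm PPN}=1-\frac{F'(F'-m)}{FB+(F'-m)^2}.
\label{GN}
\end{equation}
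Every stable theory has $J\ge1$ and $0\le AJ<F$. Hence $8\pi G_N\ge1/F$, with equality exactly when $A=0$ and $m=F'$.

Let us call a theory \emph{Einsteinian} if its gravitational waves travel at the speed of light and $G_N$ is constant and equal to their coupling $1/8\pi T$. For a stable theory this is equivalent to
\begin{equation}
T=F={\rm const},\qquad A=m=0
\label{einsteinian}
\end{equation}
on the background, and it implies $\gamma_{\rm PPN}=1$.

\subsection{In the CD theory}

Inserting (\ref{cdvalues}) in (\ref{GN}) we find, at every epoch,
\begin{equation}
8\pi G_N=\frac{4e^{X}}{3F_0},\qquad \gamma_{\rm PPN}=\frac12 .
\label{cdppn}
\end{equation}
The measured value is $\gamma_{\rm PPN}-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini}. The different conclusion of \cite{TR} comes from keeping the norm unperturbed and setting the two potentials equal. The field equations (\ref{static}) give instead $\sigma=\psi/9X$. For the values of $X$ at which (\ref{cdfried}) accelerates, $\sigma$ is at most a few times the Newtonian potential, so the perturbation of the norm is small. It nevertheless contributes at leading order.

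\section{The accelerated expansion}
\label{acc}

Let $F$ be constant, and suppose that $a(t)$ and the fluids are given, with $\rho>0$. The dark energy which an observer would infer has
\[
\rho_d=3FH^2-\rho,\qquad \rho_d+P_d=-2F\dot H-h,\qquad w=P_d/\rho_d .
\]
Since $s$ increases with time, any function of time on the background can be read as a function of $s$. In particular, the choice
\begin{equation}
f=3\left[F-Z(s)\right]\eta^2,\qquad Z=\frac{\rho}{3H^2},
\label{design}
\end{equation}
makes the given history a solution of (\ref{fried}). A similar Friedmann equation arises when \ae ther couplings depend on a separate scalar field \cite{KS}. The question is which of these histories can be stable.

\subsection{In Einsteinian theories}

Under (\ref{einsteinian}) one has $B=b$ and $E=\rho_d+P_d-2bH^2$. If $Z>0$, the criterion therefore requires $\rho_d+P_d>0$, whatever the Lagrangian. For the converse take
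\begin{equation}
L=3\left[F-Z(s)\right]\eta^2-b(s)(Ds)^2+C\omega^2 ,
\label{family}
\end{equation}
with $Z$ from (\ref{design}) and $C>0$. Then
\[
K=\frac{F\rho_d}{3H^2},\qquad c_s^2=\frac{bH^2}{\rho_d},\qquad E=(1+w-2c_s^2)\rho_d ,
\]
and (\ref{first}) gives the following result.

\medskip
\noindent\emph{A history with $\rho_d>0$ occurs in a stable Einsteinian theory with $Z>0$ if and only if $w>-1$. No potential is needed, and in the family (\ref{family}) the allowed sound speeds are exactly}
\begin{equation}
0<c_s^2\le\frac{1+w}{2}.
\label{bound}
\end{equation}
The short wavelength tests alone would have allowed any $w$.

An explicit example, with $1/3<\nu<1$, is
\begin{equation}
L=\frac{3F}{1+\chi^\nu}\left[\eta^2-\frac{1-\nu}{4}(Ds)^2\right].
\label{model}
\end{equation}
Its Friedmann equation is
\[
3FH^2=\rho\left[1+(a/Q)^{3\nu}\right],
\]
so that $w=P/\rho-\nu$ and $c_s^2=(1-\nu)/4$. For $P\ge0$ we have $E\ge(1-\nu)\rho_d/2>0$, so the twist term is not needed. Every flat expanding solution is stable at every epoch, and obeys the uniform bound of Sec.~\ref{dyn} on each compact interval.

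The early expansion in this theory is that of GR. At late times, with dust, $a\propto t^{2/(3-3\nu)}$, which is accelerated. As in the CD theory, the onset is fixed by the integration constant $Q$. For $\nu\to1$ the dust solution approaches that of a universe with a cosmological constant.

Moreover, any solution of GR with a maximal foliation solves (\ref{model}) exactly. It suffices to take $u$ normal to the foliation, and $\chi$ and $\lambda$ constant. The constraint then holds, and $L$ is quadratic in quantities that vanish.

\subsection{In theories with stronger gravity}

Keep $T=F$ constant, $A=C=0$ and (\ref{design}), but allow $m(s)\ne0$. This term plays the role of kinetic braiding in scalar theories \cite{KGB}. With $\Theta_0=\sqrt{F\rho/3}$, eqs.~(\ref{defs}) and (\ref{identity}) give
\[
H^2K=\Theta^2-\Theta_0^2,\qquad \frac E2+H^2B=H\Theta-\dot\Theta-\frac{\Theta^2}{F}-\frac h2 .
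\]
Since $\dot\Theta_0=-FHh/2\Theta_0$, the last expression at $\Theta=\Theta_0$ equals
\[
\Big(H-\frac{\Theta_0}{F}\Big)\Big(\Theta_0+\frac{Fh}{2\Theta_0}\Big),
\]
which is positive when $\rho_d>0$. On a compact interval it stays positive if $m$ is chosen so that $\Theta-\Theta_0$ is a small positive constant. Then $K>0$. Choosing $b$ so that $B$ is small and positive, we also have $E>0$.

\emph{Every history with $\rho_d>0$ is thus a stable solution of a divergence-free vector theory with no potential, luminal gravitational waves and $\gamma_{\rm PPN}=1$.} The price is that $G_N$ exceeds $1/8\pi F$ and in general varies with time. In particular $w$ may cross $-1$. In generalized Proca theories with luminal waves such a crossing is obstructed \cite{Tsu1}, and it has been obtained by adding a scalar field with a potential \cite{Tsu2}.

\section{Correspondence between the theories}
\label{corr}

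The conformal transformation of \cite{TR} leaves $\gamma^\mu$ unchanged. It exists only for a bounded norm, and it does not preserve the divergence condition. Both difficulties disappear if one keeps the flux $\sqrt{-g}\,\gamma^\mu$ fixed, as is done for fluids in \cite{Ball}. Put
\[
\tilde g_{\mu\nu}=e^{-X}g_{\mu\nu},\qquad \tilde\gamma^\mu=e^{2X}\gamma^\mu .
\]
The multiplier term is invariant, and the new squared norm is $\tilde X=Xe^{3X}$. This is a bijection of the positive axis. Its inverse is $3X=W$, where $W$ is the principal Lambert function evaluated at $3\tilde X$. Up to a divergence,
\[
\sqrt{-g}\,e^{-X}R=\sqrt{-\tilde g}\left[\tilde R-\tfrac32(\tilde\nabla X)^2\right].
\]
Since $dX/d\tilde X=e^{-W}/(1+W)$ and $\tilde\nabla_\mu\tilde X=-2\tilde\gamma^\alpha\tilde\nabla_\mu\tilde\gamma_\alpha$, the bracket equals
\begin{equation}
\tilde R+c_6\,\tilde\gamma^\alpha\tilde\gamma^\beta\,\tilde\nabla_\mu\tilde\gamma_\alpha\tilde\nabla^\mu\tilde\gamma_\beta,\qquad c_6=-\frac{6e^{-2W}}{(1+W)^2}.
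\label{c6}
\end{equation}
The CD theory in vacuum is thus exactly a divergence-free VET with the single coefficient $c_6$, for every value of the norm. The constant coefficient found in \cite{TR} corresponds to the limit $\tilde X\to0$.

Matter in the CD theory couples to $e^X\tilde g_{\mu\nu}$. This is the coupling of Brans--Dicke theory with vanishing parameter, whose known values $4/3$ and $1/2$ agree with (\ref{cdppn}). One might try to cure the light bending by coupling matter to $\tilde g_{\mu\nu}$ instead. The resulting theory is of the form (\ref{family}) with $C=0$ and $c_s=1$, and then $E\ge0$ requires $w\ge1$. It cannot produce a stable acceleration, for any function $c_6$.

\section{Conclusion}
\label{conc}

For a divergence-free timelike vector with any non-degenerate, parity-even first-derivative Lagrangian, the linear stability of a flat expanding universe is decided by (\ref{first}) and (\ref{second}), together with the positivity of $F$, $T$ and $B$. When $Z>0$ the usual conditions must be supplemented by $E\ge0$. If $E$ is positive, scalar perturbations are bounded uniformly in the wavenumber. If it is negative, generic perturbations diverge when their wavenumber crosses $k_*$.

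The CD action fails this condition and also gives the wrong bending of light. The mechanism behind it survives: in (\ref{model}) the dilution of a conserved vector produces acceleration with no potential, no new dimensionful constant in the action, and the Newtonian limit of GR.

These results are linear. We have not shown that the theories admit a well posed nonlinear initial value problem, which is a real question because of their elliptic constraints, and we have not compared them with cosmological data.

\end{document}
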